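\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bW}{\mathbf W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\HV}[1]{\mathcal H_{\mathrm V}^{(#1)}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

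\title{\bf Grassmann graphs, degenerate DAHA of arbitrary rank, and multivariable non-symmetric dual $q$-Hahn polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $J_q(N,D)$ be a Grassmann graph with $N\ge 2D$, and fix a chain $x_0\supset x_1\supset\cdots\supset x_n$ of subspaces of consecutive dimensions. The chain determines a generalized Terwilliger algebra $\bT$. We show that the primary $\bT$-module is an irreducible module for a confluent degeneration $\HV n$ of the double affine Hecke algebra of type $(C_n^\vee,C_n)$, and we express the generators of $\bT$ through $\HV n$. The case $n=1$, $\dim x_0=D$ is a theorem of J.-H.~Lee. We then decompose the whole standard module, with explicit multiplicities. Every irreducible $\bT$-module of dimension greater than one is either an irreducible $\HV m$-module with $1\le m\le n$, or the symmetric part of a module of rank one. Finally, we define non-symmetric dual $q$-Hahn polynomials in $n$ variables and prove their eigenvalue, recurrence and orthogonality relations.
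\end{abstract}

\section{Introduction}

This paper concerns the connection between $Q$-polynomial distance-regular graphs and double affine Hecke algebras (DAHAs). We first recall what is known. Lee \cite{Lee13,Lee17} attached a generalized Terwilliger algebra to a vertex $x$ and a Delsarte clique $C\ni x$. For graphs of $q$-Racah type he found an action of the DAHA of type $(C_1^\vee,C_1)$ on its primary module. Lee and Tanaka \cite{LT} obtained an action of a nil-DAHA for the dual polar graphs, and Park, Lee and Baek \cite{PLB} recently placed that module in a larger family of nil-DAHA modules. The closest work to ours is \cite{Lee20}. There Lee proved that, for the Grassmann graph $J_q(N,D)$, the primary module is an irreducible module for Mazzocco's confluent Cherednik algebra $\mathcal H_{\mathrm V}$ \cite{Maz}, and he derived non-symmetric dual $q$-Hahn polynomials from it.

In these results the DAHA has rank one, and it acts on a single subspace, of dimension $2D$, of the standard module of the graph. We remove both restrictions for the Grassmann graphs. The pair $x,C$ amounts to a chain $x_0\supset x_1$ of subspaces of dimensions $D$ and $D-1$. We replace it by any chain $x_0\supset\cdots\supset x_n$ of subspaces of consecutive dimensions, and write $\bT$ for the corresponding algebra. Our main results are the following.
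\begin{itemize}
\item[(i)] The primary $\bT$-module $\bW$ is an irreducible module for a degeneration $\HV n$ of Sahi's DAHA of type $(C_n^\vee,C_n)$, where $\HV1=\mathcal H_{\mathrm V}$. The generators of $\bT$, and the projections onto the primary modules of subchains, are given by explicit elements of $\HV n$; see Theorems \ref{thm:module} and \ref{thm:relate}. For $n=1$ and $\dim x_0=D$ we recover \cite[Theorems 7.8, 7.10]{Lee20}.
\item[(ii)] We find all irreducible $\bT$-modules and extend (i) to them; see Theorems \ref{thm:decomp} and \ref{thm:all}. Already for Lee's pair $x,C$ this gives a three-parameter family of irreducible $\mathcal H_{\mathrm V}$-modules inside the standard module.
\item[(iii)] When $x_0$ is a vertex, the natural basis of $\bW$ is given by Laurent polynomials in $n$ variables that are joint eigenfunctions of degenerate Cherednik operators. They satisfy a biorthogonality relation with a positive weight in product form; see Theorems \ref{thm:poly} and \ref{thm:orth}.
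\end{itemize}

Several of our tools come from earlier work. Actions of the affine Hecke algebra of type $C$ on a tensor space with two boundaries were studied by de Gier and Nichols \cite{dGN} and by Daugherty and Ram \cite{DR}; our operators $\cT_i$ are of this kind. Jordan and Ma \cite{JM} used solutions of the reflection equation to build modules for the non-degenerate DAHA of type $(C_n^\vee,C_n)$. We use a non-invertible solution, a coordinate projection as in Solomon's work \cite{Sol}. For a single vertex the irreducible modules are described in \cite{Ter,LIW}. The subspace lattice was decomposed with respect to a complete flag by Watanabe \cite{Wat}, and with respect to a subspace and a hyperplane by Tanaka and Wang \cite{TW}. We rederive Watanabe's decomposition, in the form we need, by Srinivasan's method \cite{Sri}.

Section \ref{sec:pre} collects facts on the subspace lattice and the Hecke algebra. Section \ref{sec:T} introduces $\bT$ and $\bW$. In Section \ref{sec:H} we define $\HV n$ and prove (i), and in Section \ref{sec:all} we prove (ii). Sections \ref{sec:poly} and \ref{sec:orth} are devoted to (iii).

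We use the following notation. The number $q$ is a prime power, $t=q^{-1/2}$ and $[m]=(q^m-1)/(q-1)$. The Gaussian coefficient $\gauss mi$ is zero unless $0\le i\le m$. For a finite set $X$, the space $\C^X$ carries the Hermitian product with orthonormal basis $\{\hat z\}_{z\in X}$, and $\hat Y=\sum_{z\in Y}\hat z$ for $Y\subseteq X$. We write $\top$ for the transpose and $\epsilon_b$ for the $b$-th unit vector in a lattice of integer sequences.

\section{Preliminaries: The subspace lattice and the Hecke algebra}\label{sec:pre}

Let $V$ be an $N$-dimensional space over $\mathbb F_q$ and let $P$ be the set of its subspaces. Let $R\in\mathrm{End}(\C^P)$ send $\hat z$ to the sum of the $\hat z'$ such that $z$ is a hyperplane of $z'$, and put $L=R^\top$. On the span of the $c$-dimensional subspaces we have
\begin{equation}\label{eq:LR}
LR-RL=[N-c]-[c].
\end{equation}

Fix a complete flag $V=F_0\supset F_1\supset\cdots\supset F_N=0$. The \emph{word} of $z\in P$ is $w\in\{0,1\}^N$, where $w_i=\dim(z\cap F_{i-1})-\dim(z\cap F_i)$. Let $p_i$ be the diagonal matrix with $(z,z)$-entry $w_i$, and put $\bar p_i=1-p_i$.

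Cut the positions $1,\dots,N$ into consecutive blocks of lengths $l_0,l_1,\ldots\ge0$. The \emph{type} of $z$ is the sequence $\nu$, where $\nu_b$ is the number of ones of $w$ in block $b$. The set $P_\nu$ of subspaces of type $\nu$ has cardinality
\begin{equation}\label{eq:size}
|P_\nu|=q^{\sum_{b<c}\nu_b(l_c-\nu_c)}\prod_b\gauss{l_b}{\nu_b}.
\end{equation}
Put $\phi_\nu=|P_\nu|^{-1/2}\hat P_\nu$ and
\[
\alpha_b(\nu)=q^{\sum_{c<b}\nu_c}[\nu_b+1],\qquad
\beta_b(\nu)=q^{\sum_{c>b}(l_c-\nu_c)}[l_b-\nu_b],\qquad
\rho_b(\nu)=\sqrt{\alpha_b(\nu)\beta_b(\nu)}.
\]
In sums, terms indexed by sequences that are not types are omitted.

\begin{lemma}\label{lem:R}
We have $R\hat P_\nu=\sum_b\alpha_b(\nu)\hat P_{\nu+\epsilon_b}$ and $L\hat P_\nu=\sum_b\beta_b(\nu-\epsilon_b)\hat P_{\nu-\epsilon_b}$. Moreover, $R\phi_\nu=\sum_b\rho_b(\nu)\phi_{\nu+\epsilon_b}$.
\end{lemma}
\begin{proof}
Let $F\supseteq F'$ be the members of the flag that bound block $b$. A hyperplane of $z'\in P_{\nu+\epsilon_b}$ has type $\nu$ exactly when it contains $z'\cap F'$ but not $z'\cap F$. There are $\alpha_b(\nu)$ of these. The subspaces in $P_{\nu+\epsilon_b}$ containing $z\in P_\nu$ correspond to the points of $(z+F)/z$ outside $(z+F')/z$. There are $\beta_b(\nu)$ of these. The last formula follows from $\alpha_b(\nu)|P_{\nu+\epsilon_b}|=\beta_b(\nu)|P_\nu|$.
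\end{proof}

When all blocks have length one, types are words and we write $f_w$ for $\phi_w$. Let $\bS=\bS(N)$ be the span of the $f_w$, and let $\bS_c$ be the span of those with $c$ ones. We identify $\bS$ with $(\C^2)^{\otimes N}$ by concatenating words. If the words in $v$ have $\alpha$ ones and the words in $v'$ have $\beta$ zeros, then Lemma \ref{lem:R} gives
\begin{equation}\label{eq:tensor}
R(v\otimes v')=q^{\beta/2}Rv\otimes v'+q^{\alpha/2}v\otimes Rv'.
\end{equation}

For $1\le i<N$, let $g_i\in\mathrm{End}(\bS)$ act on the letters $i,i+1$ by
\[
f_{00}\mapsto tf_{00},\qquad f_{11}\mapsto tf_{11},\qquad f_{10}\mapsto f_{01},\qquad f_{01}\mapsto f_{10}+(t-t^{-1})f_{01}.
\]
This matrix is real and symmetric. Its $t$-eigenspace consists of the vectors which, as functions on $P$, are unchanged by the interchange of $w_i$ and $w_{i+1}$. The $g_i$ satisfy the braid relations of type $A$ and $(g_i-t)(g_i+t^{-1})=0$ \cite{Jim}. So they define an action of the semisimple Hecke algebra $H_N$. Let $H_M$ be the subalgebra generated by $g_1,\dots,g_{M-1}$, and put
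\[
J_m=g_{m-1}\cdots g_1g_1\cdots g_{m-1},\qquad J'_m=g_m\cdots g_{N-1}g_{N-1}\cdots g_m,\qquad 1\le m\le N,
\]
with $J_1=J'_N=1$. We use the following standard facts; cf.~\cite{KT,Mat}.
\begin{itemize}
\item[(F1)] The $J_m$ commute with each other, and so do the $J'_m$. Both $J_m$ and $J'_m$ commute with $g_i$ for $i\ne m-1,m$.
\item[(F2)] The irreducible $H_N$-modules are indexed by partitions, with $g_i=t$ on the module of shape $(N)$. Each has a basis indexed by standard tableaux. On a basis vector $J_m$ acts as $q^{-c}$, where $c$ is the content (column minus row) of the entry $m$. The vector lies in the $H_M$-isotypic component of the shape occupied by $1,\dots,M$.
\item[(F3)] The permutation module $\bS_c$ is the orthogonal sum of irreducible modules $\bS_{c,j}$ of shape $(N-j,j)$, for $0\le j\le\min(c,N-c)$. The dimension of $\bS_{c,j}$ is $\binom Nj-\binom N{j-1}$.
\end{itemize}

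\begin{lemma}\label{lem:RL}
The operators $R,L$ commute with $H_N$ on $\bS$, and $RL$ acts on $\bS_{c,j}$ as $q^j[c-j][N-c-j+1]$.
\end{lemma}
\begin{proof}
Let $N=2$. The vector $Rf_{00}=f_{01}+t^{-1}f_{10}$ has $g_1$-eigenvalue $t$, and $R$ kills the vector $f_{10}-t^{-1}f_{01}$, which spans the other eigenspace. So $g_1$ commutes with $R$. The case of general $N$ follows from \eqref{eq:tensor}, and we transpose to treat $L$.

By (F3) we get $L\bS_{j,j}=0$. By Schur's lemma, $RL$ on $\bS_{c+1,j}$ and $LR$ on $\bS_{c,j}$ are scalars, and comparing traces shows that they are equal. By \eqref{eq:LR}, the scalar on $\bS_{c,j}$ is $\sum_{h=j}^{c-1}([N-h]-[h])$, which has the stated value.
\end{proof}

\begin{lemma}\label{lem:diag}
Put $\mathsf Y_m=p_mq^{-(p_1+\cdots+p_{m-1})}$ and $\mathsf Z_m=\bar p_mq^{-(\bar p_{m+1}+\cdots+\bar p_N)}$. On $\bS$ we have
\[
g_m\mathsf Y_mg_m=\mathsf Y_{m+1},\qquad g_m\mathsf Z_{m+1}g_m=\mathsf Z_m,\qquad 1\le m<N.
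\]
\end{lemma}
\begin{proof}
On the letters $m,m+1$, the operator $p_m$ projects onto the span of $f_{10},f_{11}$. The symmetric matrix $g_m$ sends these vectors to $f_{01},tf_{11}$. Hence $g_mp_mg_m=p_{m+1}q^{-p_m}$. In the same way $g_m\bar p_{m+1}g_m=\bar p_mq^{-\bar p_{m+1}}$. The remaining factors commute with $g_m$.
\end{proof}

\section{The generalized Terwilliger algebra of a chain}\label{sec:T}

Let $N\ge2D\ge0$. The vertex set $X$ of $J_q(N,D)$ consists of the $D$-dimensional subspaces of $V$, and two vertices are adjacent when they meet in dimension $D-1$. The adjacency matrix is $A=RL-[D]$ on $\C^X$. By Lemma \ref{lem:RL}, it acts on $\bS_{D,j}$ as
\begin{equation}\label{eq:theta}
\theta_j=a+\frac{q^j+q^{N+1-j}}{(q-1)^2},\qquad\text{where}\quad a=-[D]-\frac{q^D+q^{N-D+1}}{(q-1)^2}.
\end{equation}
Note that $\theta_0>\theta_1>\cdots>\theta_D$.

Fix $n\ge0$ and a chain $x_0\supset\cdots\supset x_n$ of subspaces of consecutive dimensions. Put $r=N-\dim x_0$ and $s=\dim x_n$, so that $N=r+n+s$. We call $(r,n,s)$ the \emph{shape} of the chain, and we choose the complete flag so that $x_i=F_{r+i}$. For $z\in X$ let $d_i(z)=D-\dim(z\cap x_i)$, and define diagonal matrices on $\C^X$ by
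\[
K_i=\mathrm{diag}\big(q^{-d_i(z)}\big)=q^{-(p_1+\cdots+p_{r+i})},\qquad 0\le i\le n.
\]

\begin{definition}
The \emph{generalized Terwilliger algebra} $\bT$ of the chain is the subalgebra of $\mathrm{End}(\C^X)$ generated by $A,K_0,\dots,K_n$.
\end{definition}

The generators are real and symmetric, so $\bT$ is semisimple. If $\dim x_i\le D$, then $d_i(z)$ differs by a constant from the distance between $z$ and the set of vertices containing $x_i$. So $K_i$ generates the dual Bose--Mesner algebra of that set. For the shape $(N-D,1,D-1)$ these sets are a vertex $x$ and a Delsarte clique $C$, and $\bT$ is the algebra $\bT(x,C)$ of \cite{Lee20}.

Let $\cD$ be the set of integer sequences $d=(d_0,\dots,d_n)$ such that
\[
0\le d_0\le r,\qquad d_i-d_{i-1}\in\{0,1\}\quad(1\le i\le n),\qquad 0\le D-d_n\le s.
\]
For $d\in\cD$ let $C_d=\{z\in X:d_i(z)=d_i\text{ for all }i\}$. From now on we use the blocks $0,\dots,n+1$ of lengths $r,1,\dots,1,s$. Then $C_d=P_\mu$ with $\mu=(d_0,d_1-d_0,\dots,d_n-d_{n-1},D-d_n)$. The span $\bW$ of the $\hat C_d$ is called the \emph{primary} $\bT$-module. Equivalently,
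\begin{equation}\label{eq:W}
\bW=\{v\in\bS_D: g_iv=tv\text{ for }i<r\text{ and for }i>r+n\}.
\end{equation}
Let $\bW_i\subseteq\bW$ consist of the functions on $X$ that depend only on the $d_j(z)$ with $j\neq i$. It is the primary module of the chain with $x_i$ deleted.

\begin{lemma}\label{lem:irr}
The space $\bW$ is an irreducible $\bT$-module.
\end{lemma}
\begin{proof}
It is a module by Lemma \ref{lem:R}. The joint eigenspaces of the $K_i$ on $\bW$ are the lines $\C\phi_\mu$, so every submodule is a sum of such lines. For $b\ne c$, the entry of $A$ between $\phi_{\nu+\epsilon_b}$ and $\phi_{\nu+\epsilon_c}$ is $\rho_b(\nu)\rho_c(\nu)>0$. Any two types with sum $D$ are connected by such moves.
\end{proof}

\section{The confluent Cherednik algebra of rank $n$}\label{sec:H}

In this section $n\ge1$.

\begin{definition}\label{def:H}
Let $k,k',u,Q^{1/2}$ be non-zero scalars. Put $k_0=k$, $k_n=k'$ and $k_i=t$ for $0<i<n$. The algebra $\HV n=\HV n(k,k',t,u;Q)$ has generators $\cT_0,\dots,\cT_n,\cU,\cU'$ and the relations (H1)--(H3) below, in which
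\[
\cM_i=\cT_i\cdots\cT_{n-1}\cT_n\cT_{n-1}\cdots\cT_i,\qquad \cX_1=\cM_1\cT_0,\qquad \cX_{i+1}=\cT_i^{-1}\cX_i\cT_i^{-1}\quad(1\le i<n).
\]
\begin{itemize}
\item[(H1)] $(\cT_i-k_i)(\cT_i+k_i^{-1})=0$. If $n\ge2$, the $\cT_i$ also satisfy the braid relations of affine type $C_n$: these have length four for the pairs $\{0,1\}$ and $\{n-1,n\}$, length three for the other consecutive pairs, and length two otherwise.
\item[(H2)] $\cU(\cU+u^{-1})=0$, \ $\cU'(\cU'+1)=0$, \ $Q^{1/2}\cX_1\cU'=\cU+u^{-1}$, \ $Q^{1/2}\cU\cX_1=\cU'+1$.
\item[(H3)] If $n\ge2$, then $\cU\cT_1\cU\cT_1=\cT_1\cU\cT_1\cU$, and $\cU$ commutes with $\cT_j$ and $\cX_j$ for $2\le j\le n$.
\end{itemize}
\end{definition}

For $n=1$ this is the algebra $\mathcal H_{\mathrm V}(k,k',u;Q)$ of \cite[Definition 7.1]{Lee20}, with $\cT=\cT_0$ and $\cT'=\cT_1$. The relations (H1) define an affine Hecke algebra with Bernstein elements $\cX_i$. Hence the $\cX_i$ commute. Moreover, for $1\le j\le n$ and each Laurent polynomial $f$, there are Laurent polynomials $f_1,f_2$ such that
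\begin{equation}\label{eq:Bern}
\cT_jf(\cX)=f_1(\cX)\cT_j+f_2(\cX);
\end{equation}
see \cite{Lus}.

The proof of the next result shows that $\HV n$ is a degeneration of the DAHA of type $(C_n^\vee,C_n)$. It follows the procedure used for $n=1$ in \cite[Section 7]{Lee20}. Let $\mathcal P=\C[\zeta_1^{\pm1},\dots,\zeta_n^{\pm1}]$. Let $\mathsf s_0$, $\mathsf s_i$ $(0<i<n)$ and $\mathsf s_n$ be the substitutions $\zeta_1\mapsto Q^{-1}\zeta_1^{-1}$, $\zeta_i\leftrightarrow\zeta_{i+1}$ and $\zeta_n\mapsto\zeta_n^{-1}$.

\begin{proposition}\label{prop:polyrep}
The algebra $\HV n$ acts on $\mathcal P$ so that $\cX_i$ is multiplication by $\zeta_i$ and
\begin{gather*}
\cT_i=t+\frac{t^{-1}\zeta_i-t\zeta_{i+1}}{\zeta_i-\zeta_{i+1}}(\mathsf s_i-1)\qquad(0<i<n),\\
\cT_n=k'+\frac{(\zeta_n-kk')(\zeta_n+k'/k)}{k'(\zeta_n^2-1)}(\mathsf s_n-1),\qquad
\cU=\frac{Q^{1/2}\zeta_1+u^{-1}}{Q\zeta_1^2-1}(1-\mathsf s_0).
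\end{gather*}
\end{proposition}
\begin{proof}
Take the DAHA of \cite[Section 3]{Sahi}, with generators $T_0,\dots,T_n$ and $X_1,\dots,X_n$. Give the square roots of Sahi's parameters $q,t,t_n,u_n,t_0,u_0$ the values
\[
Q^{-1/2},\quad t^{-1},\quad k'^{-1},\quad k^{-1},\quad\kappa^{-1},\quad u\kappa^{-1}.
\]
By \cite[Theorem 4.2]{Sahi}, the elements $\cT_0=T_1\cdots T_n\cdots T_1X_1$ and $\cT_i=T_i^{-1}$ $(i\ge1)$ satisfy (H1), and $\cX_i=X_i$. Put $\cU=u^{-1}\kappa T_0^{-1}$ and $\cU'=u^{-1}\kappa Q^{-1/2}X_1^{-1}T_0$. Then (H3) is among Sahi's defining relations. His quadratic relations for $T_0$ and $Q^{1/2}T_0^{-1}X_1$ give
\begin{align*}
(\cU-u^{-1}\kappa^2)(\cU+u^{-1})&=0,& Q^{1/2}\cX_1\cU'&=\cU+u^{-1}(1-\kappa^2),\\
(\cU'-u^{-2}\kappa^2)(\cU'+1)&=0,& Q^{1/2}\cU\cX_1&=\cU'+1-u^{-2}\kappa^2.
\end{align*}
In Noumi's representation on $\mathcal P$ \cite[(13) and Theorem 3.1]{Sahi}, the operators $\cT_i,\cU,\cU'$ depend polynomially on $\kappa$. Setting $\kappa=0$ gives (H2) and the stated formulas.
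\end{proof}

We now let $\HV n$ act on $\bW$. Set
\begin{equation}\label{eq:par}
k=\sqrt{-1}\,q^{-(r+1)/2},\qquad k'=\sqrt{-1}\,q^{-(s+1)/2},\qquad u=q^{D-N/2},\qquad Q^{1/2}=q^{n/2}.
\end{equation}
Put $\Omega=g_1\cdots g_r$ and $\Lambda=g_{r+1}\cdots g_{N-1}$, and define operators on $\bS_D$ by
\begin{equation}\label{eq:ops}
\begin{gathered}
\cT_0=kq^rJ_{r+1},\qquad \cT_i=g_{r+i}\quad(0<i<n),\qquad \cT_n=k'q^sJ'_{r+n},\\
\cU=-u^{-1}\Lambda\bar p_N\Lambda^{-1},\qquad \cU'=-\Omega^{-1}p_1\Omega.
\end{gathered}
\end{equation}
Let $G=\Omega\Lambda$ and $\gamma=kk'q^{r+s}=-q^{(N-n)/2-1}$. We have $J_{r+1}=\Omega^\top\Omega$, $\cM_1=k'q^s\Lambda\Lambda^\top$ and $J_N=G^\top G$. Therefore
\begin{equation}\label{eq:X1}
\cX_1=\gamma\Lambda G^\top\Omega=\gamma\Lambda J_N\Lambda^{-1}.
\end{equation}
We also use the half twist $\Delta=(g_{r+1}\cdots g_{N-1})(g_{r+1}\cdots g_{N-2})\cdots(g_{r+1})$. It has the well-known properties \cite{KT}
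\begin{equation}\label{eq:Delta}
\Delta^\top=\Delta,\qquad \Delta g_{N-j}\Delta^{-1}=g_{r+j}\quad(1\le j<N-r),\qquad \Delta^2=J'_{r+1}\cdots J'_N.
\end{equation}
The element $\Lambda^{-1}\Delta$ does not involve $g_{N-1}$, so it commutes with $J_N$ and $\bar p_N$. Hence
\begin{equation}\label{eq:conj}
\cU=-u^{-1}\Delta\bar p_N\Delta^{-1},\qquad \cX_i=\gamma\Delta J_{N+1-i}\Delta^{-1}\quad(1\le i\le n).
\end{equation}

\begin{theorem}\label{thm:module}
The operators \eqref{eq:ops} preserve $\bW$ and make it an $\HV n$-module with parameters \eqref{eq:par}. For $0\le i\le n$, the element
\[
\pi_i=\frac{\cT_i+k_i^{-1}}{k_i+k_i^{-1}}
\]
acts as the orthogonal projection from $\bW$ onto $\bW_i$.
\end{theorem}
\begin{proof}
By (F1) and \eqref{eq:W}, each $\cT_i$ preserves $\bW$. By Lemma \ref{lem:diag},
\begin{equation}\label{eq:TU}
k\cT_0\cU'=q^{-1}\Omega^\top p_1\Omega=q^{-1}\mathsf Y_{r+1}.
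\end{equation}
This operator is diagonal in the basis $\{\hat C_d\}$, so $\cU'$ preserves $\bW$. The third relation of (H2), which we prove below on all of $\bS_D$, then shows that $\cU$ preserves $\bW$.

(H1): The braid relations follow from (F1). For instance, the relation between $\cT_0$ and $\cT_1$ says that $J_{r+1}$ commutes with $J_{r+2}$. For $0<i<n$, the quadratic relation and the assertion on $\pi_i$ are properties of $g_{r+i}$.

The space $\bW$ lies in the $H_r$-isotypic component of shape $(r)$. By (F2), the eigenvalues of $J_{r+1}$ on it belong to $\{q^{-r},q\}$, and the $q^{-r}$-eigenspace is where all of $g_1,\dots,g_r$ act as $t$. Thus the eigenvalues of $\cT_0$ on $\bW$ belong to $\{k,-k^{-1}\}$, and its $k$-eigenspace is $\bW_0$. Since $J_{r+1}$ is real and symmetric, both assertions on $\cT_0$ follow. For $\cT_n$, apply the same argument to the action of $H_N$ twisted by $g_i\mapsto g_{N-i}$.

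(H2): The first two relations hold because $p_1$ and $\bar p_N$ are idempotent. By Lemma \ref{lem:diag}, on $\bS_D$ we have
\[
G^\top p_1G=\mathsf Y_N=q^{1-D}p_N,\qquad G\bar p_NG^\top=\mathsf Z_1=q^{D+1-N}\bar p_1.
\]
Since $Q^{1/2}\gamma=-q^{N/2-1}$, equation \eqref{eq:X1} gives
\begin{align*}
Q^{1/2}\cX_1\cU'&=q^{N/2-1}\Lambda(G^\top p_1G)\Lambda^{-1}=u^{-1}\Lambda p_N\Lambda^{-1}=\cU+u^{-1},\\
Q^{1/2}\cU\cX_1&=q^{N-D-1}\Omega^{-1}(G\bar p_NG^\top)\Omega=\Omega^{-1}\bar p_1\Omega=\cU'+1.
\end{align*}

(H3): Conjugate by $\Delta^{-1}$, using \eqref{eq:Delta} and \eqref{eq:conj}. Then $\cU$ becomes a multiple of $\bar p_N$, and $\cT_1$ becomes $g_{N-1}$. For $j\ge2$, the operators $\cT_j$ and $\cX_j$ become elements of $H_{N-1}$, which commute with $\bar p_N$. Finally, $g_{N-1}\bar p_Ng_{N-1}=\mathsf Z_{N-1}$ is diagonal, so it commutes with $\bar p_N$.
\end{proof}

To compare this action with that of $\bT$, we define the following elements of $\HV n$:
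\begin{gather*}
\cY_1=k\cT_0\cU',\quad \cY_{i+1}=\cT_i\cY_i\cT_i,\qquad
\cZ_1=k(\cU'+1)\cT_0^{-1},\quad \cZ_{i+1}=t^2\cT_i^{-1}\cZ_i\cT_i^{-1}\qquad(1\le i<n),\\
\mathcal A=\sum_{i=1}^n(\cX_i+\cX_i^{-1}),\qquad \mathcal K_0=q\cY_1+\cZ_1,\qquad \mathcal K_i=\cY_i+\cZ_i\quad(1\le i\le n).
\end{gather*}
The $\cY_i$ and $\cZ_i$ are degenerate forms of the Cherednik operators and their inverses.

\begin{theorem}\label{thm:relate}
On $\bW$ we have $\cY_i=p_{r+i}K_i$ and $\cZ_i=\bar p_{r+i}K_i$ for $1\le i\le n$, and
\begin{equation}\label{eq:main}
A=a-\frac{q^{(N+n)/2}}{(q-1)(q^n-1)}\,\mathcal A,\qquad K_i=\mathcal K_i\quad(0\le i\le n).
\end{equation}
In particular, the $\HV n$-module $\bW$ is irreducible.
\end{theorem}
\begin{proof}
By \eqref{eq:TU} and Lemma \ref{lem:diag}, we have $\cY_i=q^{-1}\mathsf Y_{r+i}=p_{r+i}K_i$. Similarly,
\[
\cZ_1=q^{-r}\Omega^{-1}\bar p_1(\Omega^\top)^{-1}=q^{N-D-r-1}\mathsf Z_{r+1},
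\]
and so $\cZ_i=q^{N-D-r-i}\mathsf Z_{r+i}$. The word of $z\in X$ has $N-r-i-D+d_i(z)$ zeros after position $r+i$. Hence $\cZ_i=\bar p_{r+i}K_i$. The identities $K_i=\mathcal K_i$ follow, since $K_0=q^{p_{r+1}}K_1$.

Put $E(c)=\gamma q^{-c}+\gamma^{-1}q^c$. As $\gamma^2=q^{N-n-2}$, we have $E(c)=E(N-n-2-c)$. Consider a standard tableau of shape $(N-j,j)$ in which $1,\dots,N-n$ occupy the shape $(N-n-h,h)$. Its last $n$ entries have contents
\[
N-n-h,\ \dots,\ N-j-1\quad\text{(first row)},\qquad h-1,\ \dots,\ j-2\quad\text{(second row)}.
\]
The map $c\mapsto N-n-2-c$ sends the second list to $N-n-h-1,\dots,N-n-j$. So the sum of $E$ over these $n$ contents equals
\[
\sum_{c=N-n-j}^{N-j-1}E(c)=-q^{-(N+n)/2}[n]\,(q^j+q^{N+1-j}),
\]
whatever the tableau. Since $\Delta$ preserves $\bS_{D,j}$, it follows from \eqref{eq:conj} and (F2) that $\mathcal A$ acts on $\bS_{D,j}$ as this scalar. Comparing with \eqref{eq:theta} proves \eqref{eq:main}. Irreducibility follows from Lemma \ref{lem:irr}.
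\end{proof}

\begin{remark}
For the shape $(N-D,1,D-1)$, the parameters \eqref{eq:par} are those of \cite{Lee20}, and Lee's elements $\mathcal A^*$, $\widetilde{\mathcal A}^*$ are $\mathcal K_0$, $q\mathcal K_1$. The actions of $\pi_0,\pi_1,\mathcal K_0,\mathcal K_1$ determine those of all four generators. So in this case the two theorems above are \cite[Theorems 7.8, 7.10]{Lee20}. In higher rank the base $Q$ of the DAHA is $q^n$ rather than $q$.
\end{remark}

\section{The irreducible $\bT$-modules}\label{sec:all}

We first decompose $\C^P$ under $R,L,p_1,\dots,p_N$. A \emph{path} is a sequence of non-negative heights in which each step is up by one, down by one, or level. An up step has weight $1$, a level step at height $h$ has weight $q^h$, and a down step from height $h$ has weight $q^{h-1}(q^h-1)$. The weight $\wt$ of a path is the product of the weights of its steps; cf.~\cite{FS}.

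A \emph{Motzkin path} begins and ends at height $0$. Let $\sigma$ be one with $N$ steps, of which $e$ are up. Let $\bS^\sigma$ be the space $\bS(N-2e)$ with the following action. The operators $R,L$ act as $q^{e/2}$ times their usual action. The $N-2e$ letters are placed, in order, at the level steps of $\sigma$. We put $p_i=1$ at the up steps and $p_i=0$ at the down steps.

\begin{proposition}[cf.~\cite{Wat,Sri}]\label{prop:Motz}
The space $\C^P$ is an orthogonal direct sum of copies of the modules $\bS^\sigma$, in which $\bS^\sigma$ is taken $\wt(\sigma)$ times.
\end{proposition}
\begin{proof}
We use induction on $N$; the case $N=0$ is trivial. Let $H=F_1$. Fix $v\in V\setminus H$ and a non-trivial additive character $\psi$ of $\mathbb F_q$. For a linear form $\chi$ on $H$ and a subspace $y\subseteq\ker\chi$, put
\[
v_{y,\chi}=|H/y|^{-1/2}\sum_{\xi\in H/y}\psi(\chi(\xi))\,\hat z_\xi,\qquad z_\xi=y+\mathbb F_q(v+\xi).
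\]
Together with the $\hat y$ for $y\subseteq H$, these vectors form an orthonormal basis of $\C^P$. Summing characters over cosets gives
\[
R\hat y=\sum_{y'\subseteq H}\hat y'+|H/y|^{1/2}v_{y,0},\qquad Rv_{y,\chi}=q^{1/2}\sum_{y'\subseteq\ker\chi}v_{y',\chi},
\]
where $y'$ runs over subspaces having $y$ as a hyperplane. So $\C^P$ splits into orthogonal pieces indexed by $\chi$, with the $\hat y$ placed in the piece $\chi=0$. All the pieces are invariant under $R$ and the $p_i$, and hence under $L$.

For $\chi=0$, identify $\hat y$ and $v_{y,0}$ with $f_0\otimes\hat y$ and $f_1\otimes\hat y$. The dimension of $H/y$ is the number of zeros in the word of $y$ in $H$. By \eqref{eq:tensor}, each summand $\bS^{\sigma'}$ for $H$ gives the summand whose path is a level step followed by $\sigma'$.

For $\chi\ne0$, let $m\ge2$ be least with $\chi(F_m)=0$. There are $(q-1)q^{m-2}$ forms with a given $m$. On this piece $p_1=1$ and $p_m=0$. The other letters form the word of $y$ for the induced flag of $\ker\chi$. Each summand $\bS^{\sigma'}$ for $\ker\chi$ thus gives the summand obtained by inserting an up step at position $1$ and a down step at position $m$.

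Unwinding the induction, the number of copies of $\bS^\sigma$ is a sum over the matchings of the up steps of $\sigma$ with later down steps. Draw a matching as a set of arcs. It contributes a factor $q-1$ for each arc, $q$ for each level step under each arc, $q$ for each pair of crossing arcs, and $q^2$ for each pair of nested arcs. A level step at height $h$ therefore contributes $q^h$. Now choose the partners of the down steps from left to right. A down step from height $h$ has $h$ available partners. The $l$-th from the left produces $l-1$ nestings and $h-l$ crossings with the arcs that remain open. So this step contributes $(q-1)\sum_{l=1}^hq^{h+l-2}=q^{h-1}(q^h-1)$, as required.
\end{proof}

We return to a chain of shape $(r,n,s)$. Let $h=(h_0,\dots,h_n)$ be a path and let $i,j\ge0$ be integers. Write $\mathrm{up}(b)$ and $\mathrm{lev}(b)$ for the numbers of up and level steps among the first $b$ steps of $h$. Put
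\begin{gather*}
m=\mathrm{lev}(n),\qquad r'=r-h_0-2i,\qquad s'=s-h_n-2j,\\
N'=r'+m+s',\qquad e=(N-N')/2,\qquad D'=D-e.
\end{gather*}
Here $e$ is an integer, and $N'-2D'=N-2D$. Call $(h,i,j)$ \emph{admissible} if $r',s',D'\ge0$. In that case, take the primary module of $J_q(N',D')$ for a chain of shape $(r',m,s')$, with operators $A',K'_0,\dots,K'_m$. Let $\bW(h,i,j)$ be this space, equipped with the operators
\begin{equation}\label{eq:shift}
A=q^e(A'+[D'])-[D],\qquad K_b=q^{-h_0-i-\mathrm{up}(b)}K'_{\mathrm{lev}(b)}\quad(0\le b\le n).
\end{equation}

\begin{theorem}\label{thm:decomp}
For every admissible triple, $\bW(h,i,j)$ is an irreducible $\bT$-module. The standard module $\C^X$ is an orthogonal direct sum of copies of these modules, in which $\bW(h,i,j)$ is taken
\[
\wt(h)\,|GL_{h_n}(q)|\gauss r{h_0}\gauss s{h_n}
\left(\gauss{r-h_0}{i}-\gauss{r-h_0}{i-1}\right)\left(\gauss{s-h_n}{j}-\gauss{s-h_n}{j-1}\right)
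\]
times. In particular, every irreducible $\bT$-module is isomorphic to some $\bW(h,i,j)$.
\end{theorem}
\begin{proof}
By (F3) and Lemma \ref{lem:RL}, the space $\bS(M)$ is an orthogonal sum of \emph{strings}. A string of index $c\le M/2$ has an orthonormal basis $v_0,\dots,v_{M-2c}$ with $v_l\in\bS_{c+l}$ and
\[
Rv_l=\big(q^c[l+1][M-2c-l]\big)^{1/2}v_{l+1}.
\]
There are $\binom Mc-\binom M{c-1}$ strings of index $c$.

Cut a Motzkin path $\sigma$ into a prefix with $r$ steps, a middle part $h$, and a suffix with $s$ steps. Suppose the prefix has $i_0$ down steps and the suffix has $j_0$ up steps. Then
\[
\bS^\sigma=\bS(r-h_0-2i_0)\otimes\bS(m)\otimes\bS(s-h_n-2j_0).
\]
Replace the outer factors by strings of indices $i-i_0$ and $j-j_0$. The resulting subspace has an orthonormal basis indexed by the types for the shape $(r',m,s')$. By \eqref{eq:tensor}, the matrix of $R$ in this basis is $q^{e/2}$ times the matrix in Lemma \ref{lem:R}. The number of ones in the first $r+b$ positions exceeds its value in the smaller space by $h_0+i+\mathrm{up}(b)$, and the total number of ones exceeds it by $e$. The part with $D$ ones is therefore $\bW(h,i,j)$ if $D'\ge0$, and zero otherwise. Each of $K'_0,\dots,K'_m$ occurs in \eqref{eq:shift}, so $\bW(h,i,j)$ is irreducible by Lemma \ref{lem:irr}.

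It remains to count. Let
\[
\Phi_r(c,i)=\sum_{\sigma'}\wt(\sigma')\binom{r-c-2i_0}{i-i_0},
\]
where $\sigma'$ runs over the paths with $r$ steps from height $0$ to height $c$, and $i_0$ is the number of down steps of $\sigma'$. Removing the last step gives
\[
\Phi_r(c,i)=\Phi_{r-1}(c-1,i)+q^c\big(\Phi_{r-1}(c,i)+\Phi_{r-1}(c,i-1)\big)+q^c(q^{c+1}-1)\Phi_{r-1}(c+1,i-1).
\]
The numbers $\gauss rc\gauss{r-c}i$ have the same initial values. They satisfy the same recurrence, because
\[
[r]=[c]+q^c\big([l]+[i]+(q-1)[i][l]\big)\qquad\text{for }l=r-c-i.
\]
So $\Phi_r(c,i)=\gauss rc\gauss{r-c}i$. The prefixes contribute the factor $\Phi_r(h_0,i)-\Phi_r(h_0,i-1)$. The weight of a suffix is the weight of its reversal times $\prod_{l=1}^{h_n}q^{l-1}(q^l-1)=|GL_{h_n}(q)|$. So the suffixes contribute $|GL_{h_n}(q)|\big(\Phi_s(h_n,j)-\Phi_s(h_n,j-1)\big)$. This gives the stated number. It is positive, so every admissible triple occurs.
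\end{proof}

\begin{theorem}\label{thm:all}
Let $W=\bW(h,i,j)$ have dimension at least two. The following {\rm (i)--(iii)} hold.
\begin{itemize}
\item[\rm(i)] If $m\ge1$, then $W$ is an irreducible module for $\HV m(k,k',t,u;q^m)$, where
\[
k=\sqrt{-1}\,q^{-(r'+1)/2},\qquad k'=\sqrt{-1}\,q^{-(s'+1)/2},\qquad u=q^{D-N/2}.
\]
On $W$ we have
\[
A=a-\frac{q^{(N+m)/2}}{(q-1)(q^m-1)}\,\mathcal A,\qquad K_b=q^{-h_0-i-\mathrm{up}(b)}\mathcal K_{\mathrm{lev}(b)}\quad(0\le b\le n).
\]
\item[\rm(ii)] If $m\ge1$, then no other admissible triple gives a $\bT$-module isomorphic to $W$.
\item[\rm(iii)] If $m=0$, then $W$ is the image of $\pi_0$ on the $\HV1$-module attached to $J_q(N',D')$ and the shape $(r'-1,1,s')$. The operators $A$ and $K_b$ act on it as affine functions of $\mathcal A$ and $\mathcal K_1$, respectively.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $a'$ be the constant in \eqref{eq:theta} for $J_q(N',D')$. The first equation of \eqref{eq:shift} says that $A-a=q^e(A'-a')$. Now apply Theorems \ref{thm:module} and \ref{thm:relate} to $J_q(N',D')$.

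(ii) Since $\dim W\ge2$, we have $0<D'<N'$. We recover the triple from the module. The operator $K_{b-1}K_b^{-1}$ equals $q$ if step $b$ is up, equals $1$ if it is down, and is not scalar if it is level. So $W$ determines the steps of $h$. The largest eigenvalue of $A'$ is the valency, so the largest eigenvalue of $A$ on $W$ is $\theta_e$. Thus $W$ determines $e$, $N'$, $D'$ and $r'+s'$.

It now suffices to recover $r'$. Indeed, the spectrum of $K_0$ then gives $h_0+i$, and $r'=r-h_0-2i$ gives $h_0$ and $i$. These determine $h$ and $j$.

The operator $K_0$ is scalar exactly when $r'=0$, and $K_n$ is scalar exactly when $s'=0$. So assume $r',s'\ge1$. Then $N'\ge3$, and $N'\ge2D'$ gives $D'-1\le N'-3$. Hence there is a type $\nu$ with sum $D'-1$ such that $\nu_0<r'$, $\nu_1=0$ and $\nu_{m+1}<s'$. Consider the lines $\C\phi_{\nu+\epsilon_b}$ for $b=0,1,m+1$. They are joint eigenspaces of $K_0,\dots,K_n$. An isomorphism onto the module of another triple therefore sends them to the lines $\C\phi_{\tilde\nu+\epsilon_b}$, for some type $\tilde\nu$ with $\tilde\nu_1=0$. It preserves the product of the two entries of $A$ between any two of the lines, which is $q^{2e}\rho_b(\nu)^2\rho_c(\nu)^2$. So it preserves each of the three positive numbers $\rho_b(\nu)$. We have
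\[
\rho_1(\nu)^2=q^{N'-D'-(r'-2\nu_0)},\qquad
\rho_0(\nu)^2=q^{N'-D'+1}[\nu_0+1]\,\frac{1-q^{-(r'-2\nu_0)-\nu_0}}{q-1}.
\]
The first number determines $r'-2\nu_0$. When this is fixed, the second is strictly increasing in $\nu_0$. So $\nu_0$ and $r'$ are determined.

(iii) Here $r'\ge1$, because $\dim W\ge2$. Deleting $x_0$ from a chain of shape $(r'-1,1,s')$ leaves a chain of shape $(r',0,s')$. Apply Theorems \ref{thm:module} and \ref{thm:relate} together with \eqref{eq:shift}.
\end{proof}

\begin{remark}
Consider Lee's algebra $\bT(x,C)$. The modules in (i) have $h=(c,c)$, where
\[
c+2i\le N-D,\qquad c+2j\le D-1,\qquad c+i+j\le D-1.
\]
They are irreducible $\mathcal H_{\mathrm V}$-modules with $k=\sqrt{-1}\,q^{(D-N-1+c+2i)/2}$ and $k'=\sqrt{-1}\,q^{(c+2j-D)/2}$. The module of \cite{Lee20} is the one with $c=i=j=0$.

The modules in (iii) admit no $\mathcal H_{\mathrm V}$-action satisfying \eqref{eq:main}, so they must be treated separately. On such a module $K_0\in\{K_1,qK_1\}$, which would force $\cY_1=0$ or $\cZ_1=0$. Then $\cU'\in\{0,-1\}$, and (H2) would make $\cX_1$, and hence $A$, a scalar. This is impossible on an irreducible $\bT$-module of dimension at least two.
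\end{remark}

\section{Non-symmetric dual $q$-Hahn polynomials in $n$ variables}\label{sec:poly}

For the rest of the paper, assume that $x=x_0$ is a vertex and that $n\ge1$. Thus $r=N-D$ and $s=D-n$, and we use the parameters \eqref{eq:par}. The set $\cD$ is now given by $d_i-d_{i-1}\in\{0,1\}$ and $n\le d_n\le D$. Hence
\[
\dim\bW=2^n(D-n+1).
\]
For $o=(0,1,\dots,n)$ we have $C_o=\{x\}$, and $\hat x=f_w$ with $w=0^r1^D$.

\begin{lemma}\label{lem:ev}
The map $\ev:\mathcal P\to\bW$, $f\mapsto f(\cX)\hat x$, is a homomorphism of $\HV n$-modules.
\end{lemma}
\begin{proof}
We have $g_i\hat x=t\hat x$ for $i>r$. Hence $\cT_i\hat x=k_i\hat x$ for $1\le i\le n$, and $\cU\hat x=0$. The same equations hold for $1\in\mathcal P$. Put $\eta=Q^{1/2}\cX_1$. From (H2) we get
\[
\cU\eta-\eta^{-1}\cU=1+u^{-1}\eta^{-1}=\eta\,\cU-\cU\eta^{-1}.
\]
Together with (H3), this shows that \eqref{eq:Bern} also holds with $\cU$ in place of $\cT_j$. Apply these relations to $1$ and to $\hat x$. They show that $\ev$ commutes with $\cT_1,\dots,\cT_n,\cU$. These elements and the $\cX_i^{\pm1}$ generate $\HV n$.
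\end{proof}

Let $\mathfrak y\subseteq\HV n$ be the span of $1,\cY_1,\dots,\cY_n,\cZ_1,\dots,\cZ_n$.

\begin{lemma}\label{lem:y}
The polynomial $1$ is a joint eigenvector of $\mathfrak y$. Moreover, $\mathfrak y\cT_j\subseteq\cT_j\mathfrak y+\mathfrak y$ for $0\le j\le n$.
\end{lemma}
\begin{proof}
Put $B_i=\cT_1\cdots\cT_{i-1}$ and $\cU_i=B_i^{-1}\cU B_i$. By (H2),
\begin{equation}\label{eq:YZ}
\cY_i=kQ^{-1/2}\cM_i^{-1}(\cU_i+u^{-1}),\qquad \cZ_i=kQ^{1/2}t^{2i-2}\,\cU_i\cM_i.
\end{equation}
This proves the first assertion.

Let $j\ne i-1,i$. By the braid relations, $\cT_j$ commutes with $\cM_i$. The element $B_i\cT_jB_i^{-1}$ equals $\cT_j$ if $j>i$, equals $\cT_{j+1}$ if $1\le j\le i-2$, and equals $\cM_2^{-1}\cX_2$ if $j=0$. In each case it commutes with $\cU$ by (H3). So $\cT_j$ commutes with $\cU_i$, and hence with $\cY_i$ and $\cZ_i$.

For the remaining cases, recall that $\cT_j-\cT_j^{-1}$ is a scalar. If $0<j<n$, use the recursions defining $\cY_{j+1}$ and $\cZ_{j+1}$. If $j=0$, use $\cZ_1\cT_0=\cT_0^{-1}\cY_1+k$ and its conjugate $\cT_0\cZ_1=\cY_1\cT_0^{-1}+k$. If $j=n$, then \eqref{eq:YZ} gives $\cT_n\cY_n=c\cZ_n\cT_n^{-1}+c'$ with scalars $c\ne0$ and $c'$. Use this and its conjugate $\cY_n\cT_n=c\cT_n^{-1}\cZ_n+c'$.
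\end{proof}

We create the polynomials by intertwiners, as is usual in the theory of DAHAs; cf.~\cite[Section 5]{Sahi}. Suppose that $d$ and $d+\epsilon_i$ lie in $\cD$. By \eqref{eq:size}, the number $c_i(d)=1+|C_{d+\epsilon_i}|/|C_d|$ is given by
\[
c_0(d)=\frac{[N-D+1]}{[d_0+1]},\qquad c_i(d)=q+1\quad(0<i<n),\qquad c_n(d)=\frac{[D-n+1]}{[d_n-n+1]}.
\]
No third element of $\cD$ agrees with $d$ outside the coordinate $i$. So Theorem \ref{thm:module} gives
\begin{equation}\label{eq:raise}
\hat C_{d+\epsilon_i}=(c_i(d)\pi_i-1)\hat C_d.
\end{equation}

\begin{theorem}\label{thm:poly}
There is a unique family $\{\ell_d\}_{d\in\cD}$ in $\mathcal P$ such that $\ell_o=1$ and
\[
\ell_{d+\epsilon_i}=(c_i(d)\pi_i-1)\ell_d\qquad\text{whenever }d,\,d+\epsilon_i\in\cD.
\]
It satisfies $\ell_d(\cX)\hat x=\hat C_d$. Moreover, for $1\le i\le n$ the following identities hold in $\mathcal P$:
\[
\cY_i\ell_d=(d_i-d_{i-1})q^{-d_i}\ell_d,\qquad \cZ_i\ell_d=(1-d_i+d_{i-1})q^{-d_i}\ell_d.
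\]
\end{theorem}
\begin{proof}
Let $d\ne o$. We claim that $d-\epsilon_i\in\cD$ for some $i$. If $d_n>n$ and $d_n-d_{n-1}=1$, take $i=n$. Otherwise some difference $d_{i+1}-d_i$ is zero, and we take the least such $i$. This proves the claim, and with it uniqueness.

Suppose that $d-\epsilon_i$ and $d-\epsilon_j$ lie in $\cD$, with $i<j$. Then $j\ge i+2$, since for $j=i+1$ the difference $d_j-d_i$ would be both $0$ and $1$. Hence $d-\epsilon_i-\epsilon_j\in\cD$, and $\pi_i$ commutes with $\pi_j$. Since $c_i(d)$ depends only on $d_i$, the two prescriptions for $\ell_d$ agree. Existence follows by induction on $\sum_id_i$. Lemma \ref{lem:ev} and \eqref{eq:raise} give $\ev(\ell_d)=\hat C_d$.

Assume that $\ell_d$ is a joint eigenvector of $\mathfrak y$, and let $d+\epsilon_i\in\cD$. By Lemma \ref{lem:y}, the span of $\ell_d$ and $\cT_i\ell_d$ is $\mathfrak y$-invariant. The homomorphism $\ev$ maps it bijectively onto the span of $\hat C_d$ and $\hat C_{d+\epsilon_i}$. Thus $\ell_{d+\epsilon_i}$ is a joint eigenvector with the same eigenvalues as $\hat C_{d+\epsilon_i}$. These are given in Theorem \ref{thm:relate}.
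\end{proof}

We call the $\ell_d$ the \emph{non-symmetric dual $q$-Hahn polynomials in $n$ variables}.

\begin{remark}
Let $n=1$. The operator $\cT_1$ preserves the span of $\zeta^{-i},\dots,\zeta^i$, and $\cT_0^{-1}=\zeta^{-1}\cT_1$. By induction, every $\ell_d$ lies in the span of $\zeta^{-D},\dots,\zeta^{D-1}$. The map $\ev$ is bijective on this span. By \cite[Proposition 8.3, Remark 8.4]{Lee20}, the polynomials $\ell_{(i,i+1)}$ and $\ell_{(i+1,i+1)}$ are therefore Lee's $\ell_i^-$ and $\ell_i^+$.
\end{remark}

\section{Recurrence and orthogonality relations}\label{sec:orth}

We first find the joint spectrum of $\cX_1,\dots,\cX_n$ on $\bW$. Let $\mathcal J$ be the set of integer sequences $\mathbf j=(j_0,\dots,j_n)$ with $0\le j_n\le D-n$ and $j_{i-1}-j_i\in\{0,1\}$. Put $\tau=-q^{-(N+n)/2}$. For $1\le i\le n$ define
\[
(\lambda_i,\omega_i)=\begin{cases}
\big(\tau q^{i-1+j_i},\ [D-i-j_i+1]\big)&\text{if }j_{i-1}=j_i,\\[2pt]
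\big(\tau q^{N-j_i},\ q^{D-i-j_i+1}[N-D-j_i]\big)&\text{if }j_{i-1}=j_i+1,
\end{cases}
\]
and set
\[
\lambda_{\mathbf j}=(\lambda_1,\dots,\lambda_n),\qquad
\omega(\mathbf j)=\frac{\gauss{N-n}{j_n}-\gauss{N-n}{j_n-1}}{\gauss{N-n}{D-n}}\prod_{i=1}^n\frac{\omega_i}{[N-i+1-2j_i]}.
\]
Since $j_i\le D-i$, all the weights $\omega(\mathbf j)$ are positive. Also $i-1+j_i<D<N-j_i$, so the points $\lambda_{\mathbf j}$ are distinct. Put $\widetilde\Delta=t^{-\binom D2}\Delta$, so that $\widetilde\Delta\hat x=\hat x$.

\begin{lemma}\label{lem:spec}
There are mutually orthogonal vectors $v_{\mathbf j}\in\bS_D$, $\mathbf j\in\mathcal J$, such that $\|v_{\mathbf j}\|^2=\omega(\mathbf j)$ and
\[
\widetilde\Delta^{-1}\ev(f)=\sum_{\mathbf j\in\mathcal J}f(\lambda_{\mathbf j})v_{\mathbf j}\qquad\text{for all }f\in\mathcal P.
\]
\end{lemma}
\begin{proof}
Let $\Pi_{M,j}$ be the orthogonal projection onto the $H_M$-isotypic component of shape $(M-j,j)$. It acts on the first $M$ letters, and these projections commute. Put
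\[
v_{\mathbf j}=\Pi_{N,j_0}\Pi_{N-1,j_1}\cdots\Pi_{N-n,j_n}\hat x.
\]
By (F2) and (F3), these vectors are orthogonal and their sum is $\hat x$. The content of the entry $N+1-i$ is $N-i-j_i$ if $j_{i-1}=j_i$, and $j_i-1$ otherwise. Hence $\gamma J_{N+1-i}v_{\mathbf j}=\lambda_iv_{\mathbf j}$. The formula for $\ev(f)$ now follows from \eqref{eq:conj}.

We compute the norms one letter at a time. The first $N-n$ letters of $\hat x$ give the characteristic vector of a vertex of $J_q(N-n,D-n)$. By \eqref{eq:theta}, the projection $\Pi_{N-n,j}$ acts on it as the $j$-th primitive idempotent of that graph. This idempotent has constant diagonal and rank $\gauss{N-n}j-\gauss{N-n}{j-1}$ \cite[Theorem 9.3.3]{BCN}. This accounts for the first factor of $\omega(\mathbf j)$.

Next, let $v$ be a unit vector in the component $\bS_{c,j}$ of $\bS(r+c)$, where $c<D$. Then $v\otimes f_1\in\bS_{c+1,j}\oplus\bS_{c+1,j+1}$. Let $\vartheta$ be the squared norm of its first component. Transposing \eqref{eq:tensor} gives $L(v\otimes f_1)=Lv\otimes f_1+q^{c/2}v\otimes f_0$. Taking squared norms and using Lemma \ref{lem:RL}, we get
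\[
\vartheta q^j[c+1-j][r-j+1]+(1-\vartheta)q^{j+1}[c-j][r-j]=q^j[c-j][r-j+1]+q^c.
\]
The unique solution is
\[
\vartheta=\frac{[c-j+1]}{[r+c+1-2j]},\qquad 1-\vartheta=\frac{q^{c-j+1}[r-j]}{[r+c+1-2j]}.
\]
For $c=D-i$ and $j=j_i$, these are the two possible values of the $i$-th factor in the product.
\end{proof}

For $f\in\mathcal P$ define $f^\vee=k'^{-n}q^{\binom n2}\cM_1\cdots\cM_nf$, using the operators of Proposition \ref{prop:polyrep}. When $C_d=P_\mu$, we also write $\ell_{[\mu]}$ for $\ell_d$.

\begin{theorem}\label{thm:orth}
The polynomials $\ell_d$ restrict to a basis of the space of functions on $\{\lambda_{\mathbf j}:\mathbf j\in\mathcal J\}$, and the following {\rm (i), (ii)} hold.
\begin{itemize}
\item[\rm(i)] In this basis, multiplication by $\zeta_i^{\pm1}$ has the same matrix as $\cX_i^{\pm1}$ has in the basis $\{\hat C_d\}$. At every point $\lambda_{\mathbf j}$ we have
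\[
\Big(a+[D]-\frac{q^{(N+n)/2}}{(q-1)(q^n-1)}\sum_{i=1}^n(\zeta_i+\zeta_i^{-1})\Big)\ell_{[\mu]}
=\sum_{b,c=0}^{n+1}\beta_b(\mu-\epsilon_b)\,\alpha_c(\mu-\epsilon_b)\,\ell_{[\mu-\epsilon_b+\epsilon_c]},
\]
where the sum is over those $b,c$ for which $\mu-\epsilon_b$ and $\mu-\epsilon_b+\epsilon_c$ are types.
\item[\rm(ii)] For $d,d'\in\cD$,
\[
\sum_{\mathbf j\in\mathcal J}\omega(\mathbf j)\,\ell_d^\vee(\lambda_{\mathbf j})\,\overline{\ell_{d'}(\lambda_{\mathbf j})}=\delta_{d,d'}|C_d|,
\]
where $|C_d|$ is given by \eqref{eq:size}.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:spec}, the kernel of $\ev$ is the ideal of polynomials that vanish at all the $\lambda_{\mathbf j}$. Since $\ev(\ell_d)=\hat C_d$, the assertion on the basis and the first part of (i) follow. For the displayed recurrence, apply $\ev$ to both sides. Both become $RL\hat P_\mu$, by \eqref{eq:main} and Lemma \ref{lem:R}.

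(ii) By \eqref{eq:Delta}, we have $\widetilde\Delta^2=\prod_{m>r}q^{N-m}J'_m$. By \eqref{eq:W}, the factors with $m>r+n$ act on $\bW$ as the identity. For $1\le i\le n$, the factor with $m=r+i$ equals $k'^{-1}q^{n-i}\cM_i$. So Lemma \ref{lem:ev} gives $\ev(f^\vee)=\widetilde\Delta^2\ev(f)$. By Lemma \ref{lem:spec}, the sum in (ii) equals $\langle\widetilde\Delta\hat C_d,\widetilde\Delta^{-1}\hat C_{d'}\rangle$. Since $\widetilde\Delta$ is real and symmetric, this is $\langle\hat C_d,\hat C_{d'}\rangle=\delta_{d,d'}|C_d|$.
\end{proof}

\end{document}
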